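\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}

\title[KMS states and covering spaces]{KMS states and positive eigenfunctions on covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed Riemannian manifold with large fundamental group. We show that every proper simplex bundle with range $[0,\infty)$ is the bundle of normalized positive eigenfunctions of the Laplacian on a covering of $M$. The covering can also be given a prescribed spectral gap. It follows that for $1/2<\delta\le 1$ every proper simplex bundle with range $[\delta,\infty)$ is the bundle of conformal measures, and of KMS states, of a subgroup of any given cocompact Fuchsian group. The bound $1/2$ cannot be lowered. The corresponding result holds for the KMS weights of the gauge action on the $C^*$-algebras of regular undirected graphs.
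\end{abstract}

\maketitle

\section{Introduction}

Thomsen showed in \cite{Th1} that the $\beta$-KMS weights for the gauge action on the $C^*$-algebra of a row-finite graph without sinks correspond to the positive $e^\beta$-eigenvectors of the adjacency matrix. For an infinite strongly connected graph they exist exactly when $\beta$ is at least a critical value. Geometry has a parallel theory. By a theorem of Sullivan, \cite{Su}, the equation $\Delta u=\lambda u$ has a positive solution on a non-compact connected Riemannian manifold $N$ exactly when $\lambda\geq\lambda_0(N)$, where $-\lambda_0(N)$ is the bottom of the spectrum of $-\Delta$. When $N$ is the quotient of the disc by a Fuchsian group $\Gamma$, these solutions are the Poisson transforms of the conformal measures of $\Gamma$, and they give the KMS states of a canonical flow on $C(\mathbb T)\rtimes_r\Gamma$. With existence settled, the remaining problem is that of phase transitions. Which simplices of solutions occur, and how can they vary with the parameter? We answer this for the coverings of a fixed compact manifold or graph.

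The question is best phrased in terms of the proper simplex bundles of Bratteli, Elliott and Kishimoto, \cite{BEK}, and Elliott and Thomsen, \cite{ET}. The KMS states of a flow on a separable unital $C^*$-algebra form such a bundle, and every such bundle occurs. The flows which prove this are built from dimension groups designed for the purpose. For more concrete flows, Thomsen has found directed graphs whose KMS simplices are pairwise non-isomorphic, \cite{Th2}, and Christensen and Vaes have realized arbitrary closed sets of inverse temperatures by cocycles over group actions, \cite{CV}.

A covering of a given manifold offers much less freedom. The operator is self-adjoint, the local geometry is fixed, and only a subgroup of the fundamental group can be chosen. In the classical cases the solutions depend on $\lambda$ in a very regular way; see \cite{LP} for nilpotent coverings and \cite{An} for universal coverings in negative curvature. For random walks such regularity is called stability of the Martin boundary, \cite{PW}. It holds for many groups, \cite{DG}, and fails for a reflected walk on a half-space, \cite{I}. We show that general coverings have no regularity at all.

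For a connected covering $N$ of $M$ and a point $o\in N$, set
$$
S(N,o)=\{(u,\lambda):\ u>0,\ \Delta u=\lambda u,\ u(o)=1\}.
$$
This is a proper simplex bundle over the $\lambda$-axis. A group is \emph{large} when a subgroup of finite index maps onto a non-abelian free group. The fundamental groups of closed hyperbolic manifolds are large in dimension two and, by \cite{Ag}, in dimension three.

\begin{thm}\label{main}
Let $M$ be a closed connected Riemannian manifold with large fundamental group. There is a number $\lambda_*(M)<0$ with the following property. Let $\lambda_*(M)<a\le 0$, let $(S,\pi)$ be a proper simplex bundle with $\pi(S)=[a,\infty)$, and let $p\in\pi^{-1}(0)$. Then there are a connected Riemannian covering $N$ of $M$, a point $o\in N$ above any given point of $M$, and an isomorphism of bundles $S\to S(N,o)$ which takes $p$ to the constant function $1$.

When $M$ is a hyperbolic surface, $\lambda_*(M)=-1/4$.
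\end{thm}

For a Fuchsian group $\Gamma$ acting on the unit circle $\mathbb T$, let $\sigma^\Gamma$ be the flow on $C(\mathbb T)\rtimes_r\Gamma$ defined by the cocycle $(\gamma,z)\mapsto-\log|\gamma'(z)|$.

\begin{thm}\label{fuchs}
Let $\Gamma_0$ be a cocompact Fuchsian group and let $1/2<\delta\le1$. For every proper simplex bundle $S$ with range $[\delta,\infty)$ there is a torsion-free subgroup $\Gamma\subseteq\Gamma_0$, with limit set $\mathbb T$ and critical exponent $\delta$, such that the bundle of conformal probability measures of $\Gamma$ and the KMS bundle of $\sigma^\Gamma$ are both isomorphic to $S$.
\end{thm}

By Sullivan's theorem the range is $[\delta,\infty)$ for every torsion-free subgroup of infinite index and exponent $\delta$, so this is a complete description of the possible bundles. The statement is false for $\delta<1/2$, cf. Remark \ref{sharp}. We do not decide the case $\delta=1/2$.

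In the setting of \cite{Th1} we get the following. An undirected graph is regarded as a directed graph with two opposite arrows for each edge.

\begin{thm}\label{graphs}
Let $d\ge3$ and $\log(2\sqrt{d-1})<\beta_0\le\log d$. For every proper simplex bundle $S$ with range $[\beta_0,\infty)$ there are a connected $d$-regular undirected graph $G$ and a vertex $v$ such that the KMS weights $\psi$ for the gauge action on $C^*(G)$ with $\psi(1_v)=1$ form a bundle isomorphic to $S$.
\end{thm}

The covering in Theorem \ref{main} is a limit of coverings which consist of a compact part and finitely many copies of one tree-like space $Y$. On $Y$ there is a distinguished solution, which is rescaled by a factor $x(\lambda)$ from one generation to the next. Linking several copies of $Y$ far out has the effect of averaging their solutions. These two operations produce positive combinations of powers of $x(\lambda)$, and since $x$ is injective, this is enough to approximate any continuous dependence on $\lambda$.

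Several ingredients have precedents. The use of polynomials with positive coefficients to control temperatures goes back to \cite{BEH}. Benjamini and Kozma removed the bounded harmonic functions from a tree by joining its branches, \cite{BK}. The invariance argument in Lemma \ref{link} is of Choquet--Deny type, cf. \cite{LS}. Our way of prescribing $\lambda_0$ adapts the work on growth rates of subgroups in \cite{LWY}, \cite{Ti} and \cite{CLWY}.

Sections \ref{s2}--\ref{s6} contain the construction and Section \ref{s7} the applications. Three examples are given at the end.

\section{Simplex bundles and positive eigenfunctions}\label{s2}

\subsection{Proper simplex bundles}

Let $S$ be a second countable locally compact Hausdorff space and $\pi:S\to\mathbb R$ a proper continuous map whose non-empty fibers are Choquet simplices. Let $\A(S)$ be the space of continuous real functions on $S$ that are affine on each fiber. The pair $(S,\pi)$ is a \emph{proper simplex bundle} when $\A(S)$ separates the points of $S$, \cite{ET}. Its \emph{range} is $\pi(S)$. An \emph{isomorphism} is a homeomorphism over $\mathbb R$ which is affine on each fiber. By properness, a continuous bijection over $\mathbb R$ is automatically a homeomorphism.

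A proper simplex bundle need not have a continuous section. The next lemma provides a substitute.

\begin{lemma}\label{bundle}
Let $I\subseteq\pi(S)$ be a compact interval, $F:S\to\mathbb R^d$ a map with coordinates in $\A(S)$, and $\eta>0$. There are strictly positive $f_1,\dots,f_m\in\A(S)$ with sum $1$, and continuous maps $y_1,\dots,y_m$ from $I$ to the convex hull of $F(\pi^{-1}(I))$, such that
\begin{enumerate}
\item[a)] $|F(s)-\sum_jf_j(s)y_j(\pi(s))|<\eta$ for $s\in\pi^{-1}(I)$, and
\item[b)] when $\lambda\in I$ and $y$ is a convex combination of the $y_j(\lambda)$, there is an $s\in\pi^{-1}(I)$ with $|\pi(s)-\lambda|<\eta$ and $|F(s)-y|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By properness each $\mu\in I$ lies in an open interval $V_\mu$ of length less than $\eta$ such that $F(\pi^{-1}(V_\mu))$ is contained in the open $\eta$-neighborhood of the convex set $F(\pi^{-1}(\mu))$. Choose $\rho>0$ such that each interval $(\lambda-\rho,\lambda+\rho)$, $\lambda\in I$, lies in some $V_\mu$.

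Fix $\mu\in I$. By a theorem of Lazar and Lindenstrauss, \cite{LL}, there are continuous affine functions $\phi_i\geq 0$ on the simplex $\pi^{-1}(\mu)$, finite in number and with sum $1$, and points $s_i\in\pi^{-1}(\mu)$, such that
\begin{equation}\label{LL}
\Big|F-\sum_i\phi_iF(s_i)\Big|<\eta
\end{equation}
on $\pi^{-1}(\mu)$. The restrictions of the elements of $\A(S)$ separate points and include the constants, so they are dense among the continuous affine functions on the fiber. We may therefore assume that $\phi_i\in\A(S)$, that $\sum_i\phi_i=1$ on $S$, and that $\phi_i>0$ on $\pi^{-1}(\mu)$. By properness, positivity and \eqref{LL} persist over an open interval around $\mu$ of length less than $\rho$.

Cover $I$ by finitely many such intervals $J_\alpha$, with data $\phi_{\alpha,i}$ and $s_{\alpha,i}$. Choose continuous $\chi_\alpha,\chi'_\alpha:\mathbb R\to[0,1]$ with compact support in $J_\alpha$ such that $\chi_\alpha'\chi_\alpha=\chi_\alpha$ and $\sum_\alpha\chi_\alpha\le1$, with equality on $I$. Set
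\begin{align*}
f_0&=1-\sum_\alpha\chi_\alpha\circ\pi,& y_0&=\sum_\alpha\chi_\alpha F(s_{\alpha,1}),\\
f_{\alpha,i}&=(\chi_\alpha\circ\pi)\phi_{\alpha,i},& y_{\alpha,i}&=\chi'_\alpha F(s_{\alpha,i})+(1-\chi'_\alpha)y_0,
\end{align*}
and renumber. Then a) follows from \eqref{LL}. Each $y_j(\lambda)$ is a convex combination of values of $F$ over $(\lambda-\rho,\lambda+\rho)$, which gives b). To get strict positivity, replace $f_j$ by $(1-t)f_j+t/m$ for a small $t>0$.
\end{proof}

\subsection{Positive eigenfunctions}

From now on $M$ is either a closed connected Riemannian manifold or a finite connected graph with edges of length one. On a graph, $\Delta$ is the second derivative along the edges, acting on continuous functions whose outgoing derivatives at each vertex have sum zero, and a hypersurface is the midpoint of an edge.

A \emph{$\lambda$-solution} is a function with $\Delta u=\lambda u$. A \emph{$\lambda$-supersolution} is a locally Lipschitz function with $(\lambda-\Delta)u\ge0$ weakly. All our spaces are locally isometric to $M$, and we use two standard facts about them, both elementary on graphs. They hold uniformly for $\lambda$ in bounded sets.

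The first is Harnack's inequality: $u(z)\le Cu(z')$ for non-negative solutions, where $C$ depends only on the length of a path from $z$ to $z'$ and on its distance to the boundary. The second is that a sequence of solutions which is locally bounded in $L^2$ has a locally uniformly convergent subsequence. The convergence extends to any smooth boundary component on which the solutions vanish.

For a region $\Omega$, set
$$
\lambda_0(\Omega)=-\inf_f\frac{\int|\nabla f|^2}{\int f^2},
$$
where $f$ runs through the non-zero compactly supported Lipschitz functions vanishing on $\partial\Omega$. If a covering $N$ carries a positive $\lambda$-solution, then $\lambda\ge\lambda_0(N)$. We give $S(N,o)$ the topology of locally uniform convergence. It is a proper simplex bundle by Harnack's inequality and Martin's representation theorem.

Two pairs $(u,\lambda)$ and $(v,\mu)$ are \emph{$(K,\epsilon)$-close} when $|\lambda-\mu|<\epsilon$ and $|u-v|<\epsilon$ on $K$. We write $\widehat u=u/u(o)$.

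\section{Coverings with a spectral gap}\label{s3}

\subsection{Tiles}

A \emph{cut system} in $M$ consists of $k\ge2$ disjoint closed connected two-sided hypersurfaces $\Sigma_1,\dots,\Sigma_k$ with connected complement. Cutting $M$ along them gives a compact connected space, the \emph{tile}. Its $2k$ boundary components are its \emph{faces}, one of each \emph{type} $(i,\pm)$.

A \emph{complex} is obtained from copies of the tile by gluing some faces in pairs, type $(i,+)$ to type $(i,-)$, by the identity of $\Sigma_i$. Its \emph{dual graph} has a vertex for each tile and an edge for each gluing. A complex without free faces is a Riemannian covering of $M$. The one whose dual graph is a tree is the \emph{free covering} $M_\Sigma$. It is normal with deck group the free group $\mathbb F_k$, and it contains a copy of every complex whose dual graph is a tree. We define
$$
\lambda_*(M)=\inf\lambda_0(M'_\Sigma),
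$$
where $\Sigma$ runs through the cut systems in finite connected coverings $M'$ of $M$.

\begin{lemma}\label{large}
If $M$ is a manifold with large fundamental group, then $\lambda_*(M)<0$.
\end{lemma}

\begin{proof}
Some finite covering $M'$ has a map to a figure eight which is surjective on fundamental groups. Make it transverse to one point in each circle. The preimage of these points is a two-sided hypersurface, and the map factors up to homotopy through the graph dual to its components. This graph must have first Betti number at least two, so two of the components form a cut system. Since $\mathbb F_2$ is not amenable, $\lambda_0(M'_\Sigma)<0$ by Brooks' theorem, \cite{Br}.
\end{proof}

Fix $a$ with $\lambda_*(M)<a\le0$. After replacing $M$ by a finite covering we can fix a cut system and a number $a_0$ such that
$$
\lambda_0(M_\Sigma)<a_0<a .
$$

\subsection{Roots}

For a finite connected complex $C$, let $\widetilde C$ be the covering obtained by attaching a tree of tiles to each free face.

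\begin{lemma}\label{dense}
For every $\epsilon>0$ there is a finite connected complex $C$ with $a-\epsilon<\lambda_0(\widetilde C)<a$.
\end{lemma}

\begin{proof}
Since $\mathbb F_k$ is residually finite there is, for any $g$, a finite connected complex without free faces whose dual graph has no cycle of length less than $g$. It has $\lambda_0=0\ge a$. We undo its gluings one at a time.

Suppose that the current complex $C$ has $\lambda_0(\widetilde C)\ge a$. Then $\widetilde C\neq M_\Sigma$, so the dual graph of $C$ has a cycle. Take a compactly supported $f$ on $\widetilde C$ with $\int f^2=1$ and $\int|\nabla f|^2\le|a|+\epsilon/2$. The hypersurfaces crossed by the cycle have disjoint collars of a fixed width. On one of them the integral of $f^2+|\nabla f|^2$ is at most $(1+|a|+\epsilon)/g$. Undo this gluing to get a connected complex $C'$. Cutting $f$ off in the collar gives a test function on $\widetilde{C'}$, and hence $\lambda_0(\widetilde{C'})\ge a-\epsilon/2-O(1/g)>a-\epsilon$ when $g$ is large. The process stops after finitely many steps, at a complex with the required property.
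\end{proof}

For $n\ge1$ choose $C_n$ with $a-1/n<\lambda_0(\widetilde{C_n})<a$. Choose a finite connected subcomplex $Q_n$ of $\widetilde{C_n}$ which contains $C_n$ and is so large that
\begin{equation}\label{root}
\lambda_0(Q_n)>a-\frac1n,\qquad
\kappa_n:=\frac{4}{\operatorname{dist}(C_n,\partial Q_n)^2}<a-\max\{\lambda_0(\widetilde{C_n}),a_0\}.
\end{equation}
In a finite complex the number of free faces of type $(i,\pm)$ is the number of tiles minus the number of gluings along $\Sigma_i$. By adding tiles we can therefore arrange that $Q_n$ has equally many free faces of each type. We call $Q_n$ a \emph{root} and $C_n$ its \emph{core}. The free faces of $Q_n$ are called \emph{output faces}. We group them into \emph{ports}, where a port consists of one face of each type.

\subsection{Blocks}

Let $R$ be an integer, to be fixed in Lemma \ref{gap}. A \emph{block} consists of a \emph{central tile} and $2k$ \emph{arms}. The arm of type $(i,\pm)$ is a chain of $2R+1$ tiles starting at the central tile, each glued to the $(i,\pm)$-face of its predecessor. Tile number $R+1$ is its \emph{middle tile}, and the $(i,\pm)$-face of its last tile is an \emph{input face}. The input faces form a port. The other free faces of the block are \emph{output faces}, and we group them into $q=2(k-1)(2R+1)$ ports.

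A covering of $M$, not necessarily connected, is \emph{admissible} when it is assembled from finitely many distinct roots and countably many blocks, subject to two rules. Every new gluing joins an input face of a block to an output face of a root or block, which is then called a \emph{parent} of the first block. And there is no closed chain of blocks in which each is a parent of the next.

\begin{lemma}\label{gap}
If $R$ is large enough, then for every finite set of roots there is an $a'<a$ such that $\lambda_0(N)\le a'$ for all admissible coverings $N$ with these roots.
\end{lemma}

\begin{proof}
A cycle in the dual graph of $N$ which meets no block lies in a core. Any other cycle meets a block which is not a parent of any block on the cycle. It enters and leaves that block through input faces, so it passes through a central tile and a middle tile.

A non-backtracking walk from a middle tile to a central tile has at least $R$ steps. Indeed, unless it runs through half of its initial arm, it leaves through an output face and enters another arm at the outer end. From then on it can only move towards the center or enter further arms at their outer ends, so it must run through a whole arm. The distance between the central tiles and the middle tiles is therefore at least $cR$, where $c>0$ depends only on the tile.

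When $\chi^2+\chi'^2=1$ we have the localization formula
$$
\int|\nabla f|^2=\int|\nabla(\chi f)|^2+\int|\nabla(\chi'f)|^2-\int(|\nabla\chi|^2+|\nabla\chi'|^2)f^2 .
$$
Given two sets at distance $\rho$, we can let $\chi$ vanish on one and $\chi'$ on the other, with $|\nabla\chi|^2+|\nabla\chi'|^2\le4/\rho^2$.

Assume first that $f$ vanishes on the cores, and apply this to the central tiles and the middle tiles. Then $\chi f$ and $\chi'f$ are test functions on complexes whose dual graphs are forests. Hence
$$
-\int|\nabla f|^2\le\big(\lambda_0(M_\Sigma)+4(cR)^{-2}\big)\int f^2\le a_0\int f^2
$$
once $R$ is large.

For a general $f$, take $\chi=0$ outside the roots and $\chi'=0$ on the cores, with $|\nabla\chi|^2+|\nabla\chi'|^2\le\kappa_n$ on $Q_n$. This shows that $\lambda_0(N)$ is at most the largest of the numbers $\max\{\lambda_0(Q_n),a_0\}+\kappa_n$, taken over the roots of $N$. By \eqref{root} this is less than $a$.
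\end{proof}

\section{Positive eigenfunctions on a branch}\label{s4}

In this section and the next, all eigenvalues lie in $[a,\infty)$.

\subsection{Extension from infinity}

We shall use the maximum principle in the following form.

\begin{lemma}\label{max}
Let $V$ be an open subset of an admissible covering $N$. Let $w$ be locally Lipschitz on $\overline V$ and a $\lambda$-supersolution in $V$. If $w\ge0$ on $\partial V$ and the negative part $w^-$ is in $L^2(V)$, then $w\ge0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a compactly supported Lipschitz function. Testing against $\phi^2w^-$ gives
$$
(\lambda-\lambda_0(N))\int_V(\phi w^-)^2\le\int_V\big(|\nabla(\phi w^-)|^2+\lambda(\phi w^-)^2\big)\le\int_V|\nabla\phi|^2(w^-)^2 .
$$
Let $\phi\uparrow1$ with $\|\nabla\phi\|_\infty\to0$, and use that $\lambda>\lambda_0(N)$.
\end{proof}

A \emph{domain} is a union of tiles in an admissible covering which has compact boundary. For a domain $\Omega$, let $H_\lambda(\Omega)$ be the cone of non-negative $\lambda$-solutions on $\Omega$ which vanish on $\partial\Omega$.

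\begin{lemma}\label{ext}
Let $\Omega'\subseteq\Omega$ be domains with $\Omega\setminus\Omega'$ relatively compact. The condition $u-h\in L^2(\Omega')$ defines a linear bijection $h\mapsto u$ from $H_\lambda(\Omega')$ onto $H_\lambda(\Omega)$, and $u\ge h$ on $\Omega'$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function on $\Omega'$ which is $0$ near $\partial\Omega'$ and $1$ outside a collar of $\partial\Omega'$. Set
\begin{equation}\label{res}
u=\chi h+(\lambda-\Delta_\Omega)^{-1}(\Delta-\lambda)(\chi h),
\end{equation}
where $\Delta_\Omega$ is the Dirichlet Laplacian on $L^2(\Omega)$. This makes sense because $(\Delta-\lambda)(\chi h)$ has compact support and $\lambda>\lambda_0(\Omega)$. The same formula, with $\Delta_{\Omega'}$ in place of $\Delta_\Omega$, produces $h$ from $u$. Uniqueness, positivity and the inequality $u\ge h$ follow from Lemma \ref{max}.
\end{proof}

We call $u$ the \emph{extension} of $h$, and $h$ the \emph{exterior part} of $u$ on $\Omega'$.

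\begin{remark}\label{cont}
Extension is continuous in the following sense. Let $\Omega_i'\subseteq\Omega_i$ be obtained from $\Omega'\subseteq\Omega$ by changing gluings, if any, only outside larger and larger compact sets. Assume that they lie in admissible coverings with the same roots. If $\lambda_i\to\lambda$ and $h_i\in H_{\lambda_i}(\Omega_i')$ converges locally uniformly to $h$, then the extensions $u_i$ converge locally uniformly to the extension of $h$. Indeed, by \eqref{res} and Lemma \ref{gap} the functions $u_i-\chi h_i$ are bounded in $L^2$. So the sequence $u_i$ is relatively compact, and by Fatou's lemma every limit point differs from $h$ by an $L^2$-function.
\end{remark}

\subsection{The distinguished solution}

Start with one block, the \emph{top block}, of depth $0$. Glue the input port of a new block to each of its output ports, and continue indefinitely. We denote the resulting complex by $Y$. Each of the $q^D$ blocks of depth $D$ is the top block of a copy of $Y$, called a \emph{sub-branch of depth $D$}. Gluing a copy of $Y$ to each port of a root $Q$ gives an admissible covering $N_Q$. In particular $Y$ is a domain.

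Fix an interior point $z_0$ of the top block. If $h_i\in H_{\lambda_i}(Y)$, and $\lambda_i$ and $h_i(z_0)$ are bounded, then $h_i$ has a locally uniformly convergent subsequence. This follows from Harnack's inequality together with the maximum principle on the top block. The same argument, applied to the solutions on truncations of $Y$ which are $0$ on $\partial Y$ and constant on the rest of the boundary, shows that $H_\lambda(Y)\ne\{0\}$.

For $h\in H_\lambda(Y)$, let $T_\lambda h\in H_\lambda(Y)$ be the function whose exterior part on every sub-branch of depth $1$ is $h$. Then $T_\lambda^Dh$ has exterior part $h$ on every sub-branch of depth $D$. Thus $T^D_\lambda H_\lambda(Y)$ consists of the elements of $H_\lambda(Y)$ whose restrictions to these sub-branches agree modulo $L^2(Y)$.

\begin{prop}\label{U}
There are non-zero functions $U_\lambda\in H_\lambda(Y)$ and numbers $x(\lambda)>0$, both continuous in $\lambda$, such that
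\begin{enumerate}
\item[a)] $T_\lambda U_\lambda=x(\lambda)U_\lambda$,
\item[b)] if $\lambda_i\to\lambda$, $D_i\to\infty$ and $h_i\in T^{D_i}_{\lambda_i}H_{\lambda_i}(Y)$ with $h_i(z_0)$ bounded, then every limit point of $h_i$ is a multiple of $U_\lambda$,
\item[c)] $U_0-1\in L^2(Y)$ and $x(0)=1$, and
\item[d)] $x$ is strictly decreasing.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda\le\lambda'$. We claim that there is a $C$, depending only on $\lambda$ and $\lambda'$, such that
\begin{equation}\label{comp}
T^D_{\lambda'}h'\le C\,T^D_\lambda h\quad\text{on the blocks of depth less than }D
\end{equation}
whenever $h\in H_\lambda(Y)$, $h'\in H_{\lambda'}(Y)$ and $h(z_0)=h'(z_0)>0$.

By Harnack's inequality we can choose $C$ such that $Ch\ge h'$ on the boundary of the top block. Since $Ch-h'$ is a $\lambda'$-supersolution, this holds on the whole top block. The inward normal derivatives along $\partial Y$ therefore satisfy the same inequality. Let $g$ equal $h$ on each sub-branch of depth $D$ and $0$ elsewhere, and set $w=T_\lambda^Dh-g$. Then $w\ge0$, $w\in L^2$ and $(\lambda-\Delta)w=\nu$, where $\nu$ is the measure on the boundaries of the sub-branches whose density is the inward normal derivative of $h$. Define $w'$ and $\nu'$ in the same way from $h'$. Then
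$$
(\lambda'-\Delta)(Cw-w')=C(\lambda'-\lambda)w+C\nu-\nu'\ge0 .
$$
Lemma \ref{max} gives $Cw\ge w'$, which proves \eqref{comp}.

Set $P_\lambda=\bigcap_DT_\lambda^DH_\lambda(Y)$. In the situation of b), fix $D$ and write $h_i=T_{\lambda_i}^Dg_i$ for large $i$. Since $g_i$ is dominated by $h_i$ on a sub-branch, a subsequence of $g_i$ converges. By Remark \ref{cont} every limit point of $h_i$ lies in $P_\lambda$. In particular $P_\lambda\neq\{0\}$.

If $u,u'\in P_\lambda$ and $u(z_0)=u'(z_0)$, then $u'\le C^2u$ on $Y$ by \eqref{comp}. Now let $u,u'\in P_\lambda$ be non-zero, and let $t$ be the largest number with $u\ge tu'$. Then $u-tu'\in P_\lambda$. If this function were non-zero it would dominate a positive multiple of $u'$, contrary to the choice of $t$. Hence $P_\lambda$ is a ray.

The exterior part $U_0$ of the constant function $1$ on $Y\subseteq N_Q$ is non-zero and fixed by $T_0$, so it spans $P_0$. Let $U_\lambda$ be the element of $P_\lambda$ with $U_\lambda(z_0)=U_0(z_0)$. Since $T_\lambda P_\lambda\subseteq P_\lambda$ we obtain a), b) and c). Continuity follows from b) and Remark \ref{cont}.

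To prove d), assume that $\lambda<\lambda'$ and $x(\lambda)\le x(\lambda')$. By \eqref{comp} the number $t=\sup U_{\lambda'}/U_\lambda$ is finite. The function $w=tU_\lambda-U_{\lambda'}$ is non-negative, and $(\lambda'-\Delta)w=t(\lambda'-\lambda)U_\lambda$. Let $z$ lie in a block of positive depth. Choose a function $\zeta$ with $\zeta(z)=1$, supported in a ball of fixed small radius around $z$, such that $\zeta$ and $\Delta\zeta$ are bounded independently of $z$. By Harnack's inequality there is an $\epsilon\in(0,t)$, independent of $z$, such that $w-\epsilon U_\lambda(z)\zeta$ is a $\lambda'$-supersolution in the ball. Hence $w(z)\ge\epsilon U_\lambda(z)$. The $\lambda'$-supersolution $(t-\epsilon)U_\lambda-U_{\lambda'}$ is thus non-negative on the blocks of positive depth, and by Lemma \ref{max} also on the top block. This contradicts the definition of $t$.
\end{proof}

\section{Linking the branches}\label{s5}

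A covering of \emph{finite type} is an admissible covering $N$ together with a finite set $\Y$ of disjoint copies of $Y$, made of blocks of $N$, whose union has relatively compact complement. The elements of $\Y$ are the \emph{branches}.

For $\xi\in\mathbb R^\Y$, let $u_\lambda[\xi]$ be the $\lambda$-solution on $N$ which agrees with $\xi_\omega U_\lambda$ modulo $L^2$ on each branch $\omega$. The map $\xi\mapsto u_\lambda[\xi]$ is linear, positive, injective and continuous in $\lambda$, and $u_0[1]=1$. By Proposition \ref{U} a) we have the following rule.
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{The function $u_\lambda[\xi]$ is unchanged when a branch $\omega$ is replaced by its sub-branches of depth $D$, each with coefficient $x(\lambda)^{-D}\xi_\omega$.}
\end{equation}

Suppose that $\Y$ is partitioned into classes, and let $2\le r\le\ell\le\infty$. Identify a class of $m$ branches with $Y\times\mathbb Z/m$. For every block of depth between $r$ and $\ell$ in $Y\times\{i\}$, detach the input face of type $(1,+)$ from its parent, and glue it to the corresponding face in $Y\times\{i+1\}$. Doing this in all classes gives an admissible covering $N(r,\ell)$ with the same roots. In it each class has become a normal covering $E(r,\ell)$ of $Y$ with deck group $\mathbb Z/m$.

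For $\ell<\infty$, let $u^{r,\ell}_\lambda[\xi]$ be the $\lambda$-solution on $N(r,\ell)$ which agrees with $\xi_\omega U_\lambda$ modulo $L^2$ on the tiles of each $\omega\in\Y$. Let $\bar\xi$ be the vector obtained by averaging $\xi$ over each class. We say that a covering obtained from $N$ by regluing \emph{contains} a set $K\subseteq N$ when no face of a tile meeting $K$ has been reglued.

\begin{lemma}\label{link}
Let $K\subseteq N$ be compact and $o\in K$. Assume that every class has a branch in the component of $o$. Let $I\subseteq[a,\infty)$ be compact and $\epsilon>0$. There are $r\le\ell<\infty$ such that $N(r,\ell)$ is connected and contains $K$, and there is a compact set $K'\supseteq K$ in $N(r,\ell)$, such that the following hold for all $\lambda\in I$.
\begin{enumerate}
\item[a)] $|u_\lambda^{r,\ell}[\xi]-u_\lambda[\bar\xi]|\le\epsilon\|\xi\|_\infty$ on $K$ for all $\xi$.
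\item[b)] If $u$ is a positive $\lambda$-solution on $K'$ with $u(o)=1$, then $(u,\lambda)$ is $(K,\epsilon)$-close to a pair $(v,\mu)$ where $\mu\in I$, $v\in H_\mu(N)$, $v(o)=1$, and $v$ has the same exterior part on any two branches in the same class.
\end{enumerate}
\end{lemma}

\begin{proof}
A reglued block is still attached to its old parent by its other input faces. So the components of $N$ stay connected, and the hypothesis implies that $N(r,\ell)$ is connected.

We first show that every $h\in H_\lambda(E(r,\infty))$ is invariant under the deck group. Let $\bar h$ be its average over the group. A point in a block of depth at least $r$ is joined to its translates by paths of bounded length in the blocks of positive depth. By Harnack's inequality, $h\ge c\bar h$ at all such points, where $c\in(0,1)$ does not depend on $h$. By Lemma \ref{max} this holds everywhere. So $(h-c\bar h)/(1-c)$ is again in the cone, and its average is $\bar h$. Iteration gives $h\ge(1-(1-c)^n)\bar h$ for all $n$. Hence $h\ge\bar h$, and therefore $h=\bar h$.

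It suffices to prove a) for the finitely many basis vectors $\xi$. Let $h$ be the exterior part of $u_\lambda^{r,\ell}[\xi]$ on one of the domains $E(r,\ell)$. Its average over the deck group descends to an element of $H_\lambda(Y)$ which agrees with $\bar\xi U_\lambda$ modulo $L^2$, and hence equals $\bar\xi U_\lambda$. In particular $h$ is locally bounded, uniformly in $\ell$ and $\lambda\in I$. When $\ell\to\infty$ and the eigenvalues converge to $\lambda$, any limit point of $h$ lies in $H_\lambda(E(r,\infty))$. By the invariance it is $\bar\xi U_\lambda$.

Remark \ref{cont} now shows that $u^{r,\ell}_\lambda[\xi]$ converges as $\ell\to\infty$ to the solution on $N(r,\infty)$ with exterior parts $\bar\xi U_\lambda$. By the same remark, this solution converges to $u_\lambda[\bar\xi]$ as $r\to\infty$. Both limits are uniform on $K\times I$. So a) holds when first $r$ and then $\ell$ is large.

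For b), consider a sequence $(u_r,\lambda_r)\in S(N(r,\infty),o)$ with $\lambda_r\in I$ and $r\to\infty$. The exterior part of $u_r$ on a class is the pull-back of some $h_r\in H_{\lambda_r}(Y)$. The class has a branch in the component of $o$ in $N$, and $h_r\le u_r$ there, so $h_r(z_0)$ is bounded by Harnack's inequality. Along a subsequence $\lambda_r$ converges, and so does $h_r$ for every class. By Remark \ref{cont}, $(u_r,\lambda_r)$ then converges to a pair $(v,\mu)$ of the kind described in b). For large $r$, every element of $S(N(r,\infty),o)$ over $I$ is therefore $(K,\epsilon/2)$-close to such a pair.

Fix $r$, and let $K'$ be the complex obtained from $N(r,\ell)$ by deleting the blocks of depth at least $\ell$ in the branches. As $\ell\to\infty$ these sets exhaust the connected covering $N(r,\infty)$. For large $\ell$, Harnack's inequality and compactness show that every $(u,\lambda)$ as in b) is $(K,\epsilon/2)$-close to an element of $S(N(r,\infty),o)$ over $I$.
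\end{proof}

The next proposition is the main step. It turns any finite family of solutions, depending continuously on $\lambda$, into approximately all the solutions of a new covering.

\begin{prop}\label{step}
Let $N$ be connected and of finite type, $K\subseteq N$ compact, $o\in K$, and $I=[a,n]$ with $n\geq 1$. Let $Q$ be a root not used in $N$. Let $\xi^1,\dots,\xi^m:I\to(0,\infty)^\Y$ be continuous with $\sum_j\xi^j(0)=1$, and set $v_j(\lambda)=u_\lambda[\xi^j(\lambda)]$.

For every $\epsilon>0$ there is a connected covering $N'$ of finite type which contains $K$ and whose roots are $Q$ and those of $N$. It comes with a partition of its branches into non-empty sets $\Y_1',\dots,\Y_m'$, a continuous function $c:I\to(0,\infty)$ with $c(0)=1$, and a compact set $K'\supseteq K$, such that the following hold for $\lambda\in I$.
\begin{enumerate}
\item[a)] The solutions $v_j'(\lambda)=c(\lambda)u_\lambda[1_{\Y_j'}]$ on $N'$ satisfy $|v_j'(\lambda)-v_j(\lambda)|<\epsilon$ on $K$.
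\item[b)] If $u$ is a positive $\lambda$-solution on $K'$ with $u(o)=1$, then $(u,\lambda)$ is $(K,\epsilon)$-close to a pair $(v,\mu)$ where $\mu\in I$ and $v$ is a convex combination of $\widehat v_1(\mu),\dots,\widehat v_m(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
We link twice, first to obtain a) and then to obtain b). Each approximation below can be made as accurate as we like once the earlier choices are fixed.

By Proposition \ref{U} d), $t=x/(1+x)$ embeds $I$ in $(0,1)$. Regard $\xi^j_\omega$ as a function of $t$, extend it to a positive continuous function on $[0,1]$, and approximate it by its Bernstein polynomial of a large degree $L$. Since $t^d(1-t)^{L-d}=x^d(1+x)^{-L}$, this gives a uniform approximation
\begin{equation}\label{bern}
\xi^j_\omega\approx c_0\sum_{d=0}^L\alpha(\omega,j,d)\,x^d,\qquad c_0=\Big(\frac2{1+x}\Big)^L,
\end{equation}
with positive constants $\alpha(\omega,j,d)$. Evaluation at $\lambda=0$ shows that $\sum_{j,d}\alpha(\omega,j,d)$ is close to $1$. Dividing by this sum, we may assume that it equals $1$ for each $\omega$. After a further perturbation we may assume that all $\alpha(\omega,j,d)$ are positive multiples of $q^{-D}$ for some $D$.

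Replace each branch $\omega$ by its $q^D$ sub-branches of depth $D$, and let these form a class. Give the label $(j,d)$ to a fraction $\alpha(\omega,j,d)$ of them. Let $\zeta^j(\lambda)$ be the vector which is $x(\lambda)^{d-D}$ on the branches labelled $(j,d)$, $0\le d\le L$, and $0$ on the others. By \eqref{rule} and \eqref{bern}, $c_0u_\lambda[\bar\zeta^j]$ is close to $v_j$ on $K$. By Lemma \ref{link} a), so is $c_0u_\lambda^{r,\ell}[\zeta^j]$ for suitable $r$ and $\ell$.

We make $N_1=N(r,\ell)$ a covering of finite type by taking, in each branch labelled $(j,d)$, the sub-branches of depth $\ell+d$. Let $\Y_j$ be the set of those whose label begins with $j$. By \eqref{rule},
$$
u_\lambda^{r,\ell}[\zeta^j]=x^{-D-\ell}u_\lambda[1_{\Y_j}] .
$$
With $c_1=c_0x^{-D-\ell}$, the solution $c_1u_\lambda[1_{\Y_j}]$ on $N_1$ is thus close to $v_j$ on $K$.

Next let $D'$ be large. Consider a pair $(v,\mu)\in S(N_1,o)$ with $\mu\in I$ such that, for each $j$, $v$ has the same exterior part on all sub-branches of depth $D'$ of the branches in $\Y_j$. Its exterior parts on the branches in $\Y_j$ are then one and the same element of $T_\mu^{D'}H_\mu(Y)$. This element is bounded at $z_0$ by Harnack's inequality. By Proposition \ref{U} b) and Remark \ref{cont}, every limit of such solutions as $D'\to\infty$ is a non-negative combination of the solutions $u_\lambda[1_{\Y_j}]$ for some $\lambda\in I$. We can therefore fix $D'$ such that each such $(v,\mu)$ is $(K,\epsilon/2)$-close to a pair of the kind required in b).

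Let $N_2$ be the disjoint union of $N_1$ and $N_Q$. Its $j$-th class consists of the sub-branches of depth $D'$ of the branches in $\Y_j$, and we add the branches of $N_Q$ to the first class. Apply Lemma \ref{link} to get $N'=N_2(r',\ell')$ and $K'$. Let $\Y_j'$ consist of the sub-branches of depth $\ell'$ in the $j$-th class, and set $c=c_1x^{-D'-\ell'}$. Part a) of the lemma, applied to the indicator functions of the classes, gives a). Part b) of the lemma and the choice of $D'$ give b).
\end{proof}

\section{The realization of a proper simplex bundle}\label{s6}

\begin{thm}\label{real}
Let $M$ be a closed connected Riemannian manifold or a finite connected graph, and let $\lambda_*(M)<a\le0$. Let $(S,\pi)$ be a proper simplex bundle with range $[a,\infty)$, and let $p\in\pi^{-1}(0)$. There are a connected covering $N$ of $M$ with $\lambda_0(N)=a$, a point $o\in N$ above any given point of $M$, and an isomorphism $S\to S(N,o)$ which takes $p$ to $(1,0)$.
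\end{thm}

\begin{proof}
Choose $o$ in the core of $Q_1$ above the given point. Set $S_n=\pi^{-1}([a,n])$, and let $g_1,g_2,\dots\in\A(S)$ separate the points of $S$. A \emph{model} on a connected covering of finite type containing $o$ is a map
$$
\Phi(s)=u_{\pi(s)}[F(s)],\qquad s\in S,
$$
where $F:S\to(0,\infty)^\Y$ has coordinates in $\A(S)$, $F(p)=1$, and $\Phi(s)(o)=1$ for all $s$.

We construct connected coverings $N_n$ of finite type with roots $Q_1,\dots,Q_n$, models $\Phi_n$ on $N_n$, finite connected subcomplexes $K_n\subseteq N_n$ containing these roots, and numbers $\epsilon_n>0$ with $\epsilon_{n+1}\le\epsilon_n/2$. The covering $N_{n+1}$ will contain $K_n$, with $K_n$ in the interior of $K_{n+1}$, and the following will hold.
\begin{enumerate}
\item[i)] $|\Phi_{n+1}(s)-\Phi_n(s)|<\epsilon_n$ on $K_n$ for $s\in S_n$.
\item[ii)] If $\lambda\in[a,n]$ and $u$ is a positive $\lambda$-solution on $K_{n+1}$ with $u(o)=1$, then $(u,\lambda)$ is $(K_n,\epsilon_n)$-close to $(\Phi_n(s),\pi(s))$ for some $s\in S_n$.
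\item[iii)] If $s,s'\in S_n$ lie in the same fiber and $\max_{i\le n}|g_i(s)-g_i(s')|\ge1/n$, then $\max_{K_{n+1}}|\Phi_{n+1}(s)-\Phi_{n+1}(s')|>4\epsilon_{n+1}$.
\end{enumerate}

Start with $N_1=N_{Q_1}$, $K_1=Q_1$ and $\epsilon_1=1$, and let $\Phi_1(s)$ be $u_{\pi(s)}[1]$ normalized at $o$.

Suppose that stage $n$ is complete, with $\Phi_n$ given by $F_n$. Let $0<\eta<1/(2n)$, and apply Lemma \ref{bundle} to $I=[a,n]$ and $F=(F_n,g_1,\dots,g_n)$. Let $z_j:I\to(0,\infty)^\Y$ be the part of $y_j$ which corresponds to $F_n$. It takes values in the convex hull of $F_n(S_n)$, which does not depend on $\eta$.

In what follows $A\approx B$ means that $|A-B|$ is bounded by a quantity which tends to $0$ with $\eta$. The bound is independent of $m$, $j$, $\lambda\in I$, $s\in S_n$ and the point of $K_n$. By Lemma \ref{bundle} b) and uniform continuity,
\begin{equation}\label{near}
\parbox{0.85\textwidth}{for every convex combination $v$ of the functions $u_\lambda[z_j(\lambda)]$ there is an $s\in S_n$ with $\pi(s)\approx\lambda$ and $\Phi_n(s)\approx v$.}
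\end{equation}
In particular $u_\lambda[z_j(\lambda)](o)\approx1$. Set
$$
\xi^j_\omega(\lambda)=\frac{f_j(p)\,z_{j,\omega}(\lambda)}{\sum_if_i(p)\,z_{i,\omega}(0)} .
$$
Then $\sum_j\xi^j(0)=1$. The denominators are $\approx1$ by Lemma \ref{bundle} a), because $F_n(p)=1$. So $v_j(\lambda)=u_\lambda[\xi^j(\lambda)]$ satisfies
\begin{equation}\label{vj}
v_j(\lambda)/f_j(p)\approx u_\lambda[z_j(\lambda)]\approx\widehat v_j(\lambda).
\end{equation}
Apply Proposition \ref{step} with $K=K_n$ and $Q=Q_{n+1}$. Choose $\epsilon<\eta$ so small that \eqref{vj} also holds for $v_j'$, and let $N_{n+1}=N'$. Since $\widehat v'_j(\lambda)$ is the normalization of $u_\lambda[1_{\Y'_j}]$, it is defined and continuous for all $\lambda\ge a$.

We now adjust the $f_j$ so that $p$ is mapped exactly to the constant function. Let $t_j$ be the value of $v_j'(0)$ at $o$. Since $\sum_jv_j'(0)=1$ we have $\sum_jt_j=1$, and $t_j/f_j(p)\approx1$ by \eqref{vj}. Set
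$$
\theta=1-\min_j\frac{t_j}{f_j(p)},\qquad f_j'=(1-\theta)\big(f_j-f_j(p)\big)+t_j .
$$
Then $0\le\theta<1$ and $\theta\approx0$. The functions $f_j'\in\A(S)$ are strictly positive with sum $1$. Moreover $f_j'(p)=t_j$ and $\sum_j|f_j'-f_j|\le2\theta$. Hence
$$
\Phi_{n+1}(s)=\sum_jf_j'(s)\,\widehat v_j'(\pi(s))
$$
is a model on $N_{n+1}$. By \eqref{vj} and Lemma \ref{bundle} a),
$$
\Phi_{n+1}(s)\approx\sum_jf_j(s)\,u_{\pi(s)}[z_j(\pi(s))]\approx\Phi_n(s).
$$
So i) holds when $\eta$ is small. By Proposition \ref{step} b), \eqref{vj} and \eqref{near}, ii) also holds for small $\eta$, provided that $K_{n+1}\supseteq K'$. Fix such an $\eta$.

The functions $\widehat v_j'(\lambda)$ are linearly independent, since the sets $\Y_j'$ are non-empty and disjoint. If $s,s'\in S_n$ lie in the same fiber and $\Phi_{n+1}(s)=\Phi_{n+1}(s')$, it follows that $f_j(s)=f_j(s')$ for all $j$. Then $|g_i(s)-g_i(s')|<2\eta<1/n$ for $i\le n$, by Lemma \ref{bundle} a). Thus $\Phi_{n+1}$ separates all the pairs considered in iii). These pairs form a compact set, so iii) holds when $K_{n+1}$ is large and $\epsilon_{n+1}$ is small. This completes the induction.

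The union $N=\bigcup_nK_n$ is a connected complex without free faces, hence a covering of $M$. By i), $\Phi(s)=\lim_n\Phi_n(s)$ exists, and
\begin{equation}\label{tail}
|\Phi(s)-\Phi_n(s)|\le2\epsilon_n\quad\text{on }K_n\text{ for }s\in S_n .
\end{equation}
So $s\mapsto(\Phi(s),\pi(s))$ is a continuous map $S\to S(N,o)$. It is affine on the fibers and takes $p$ to $(1,0)$. It is injective by iii) and \eqref{tail}.

To prove surjectivity, let $(u,\lambda)\in S(N,o)$. Since $N$ contains every root, \eqref{root} gives $\lambda\ge\lambda_0(N)\ge a$. By ii) and \eqref{tail} there are, for large $n$, points $s_n\in S$ with $\pi(s_n)\to\lambda$ and $|u-\Phi(s_n)|\le3\epsilon_n$ on $K_n$. By properness a subsequence of $s_n$ converges to some $s$, and then $(u,\lambda)=(\Phi(s),\pi(s))$. The map is therefore an isomorphism. Finally $\lambda_0(N)\le a$, because $N$ carries a positive $a$-solution.
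\end{proof}

\section{KMS states and KMS weights}\label{s7}

\subsection{Hyperbolic surfaces}

Theorem \ref{main} follows from Theorem \ref{real}, Lemma \ref{large} and the next lemma.

\begin{lemma}\label{surf}
$\lambda_*(M)=-1/4$ for every closed hyperbolic surface $M$.
\end{lemma}

\begin{proof}
Every covering has $\lambda_0\ge\lambda_0(\mathbb D)=-1/4$. Conversely, let $L>0$. By residual finiteness, $M$ has an orientable finite covering in which all non-contractible closed curves have length at least $L$. If its genus is $g$, choose a cut system of $g$ simple closed geodesics. The tile is a sphere with holes, so the free covering $P$ is planar.

Let $\Omega\subseteq P$ be a compact connected smooth region with area $A$ and boundary length $l$. Its fundamental group is generated by its boundary curves, and at most $l/L$ of these are non-contractible in $P$. The image $H$ of $\pi_1(\Omega)$ in $\pi_1(P)$ is therefore free of rank at most $l/L$. It has no parabolic elements, and $\Omega$ lifts to $\mathbb D/H$.

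If $H$ is trivial, then $A\le l$ by the isoperimetric inequality in $\mathbb D$. Otherwise the convex core of $\mathbb D/H$ has area at most $2\pi l/L$, by the Gauss--Bonnet theorem. Let $\rho$ be the distance to the convex core. The vector field $\tanh(\rho)\nabla\rho$ has length at most $1$, vanishes on the convex core, and has divergence $1$ outside it. So the part of $\Omega$ outside the convex core has area at most $l$. In both cases $A\le(1+2\pi/L)l$. Cheeger's inequality gives $\lambda_0(P)\le-\frac14(1+2\pi/L)^{-2}$, and $L$ was arbitrary.
\end{proof}

\subsection{KMS states for Fuchsian groups}

Let $\Gamma$ be a non-elementary Fuchsian group whose non-trivial elements are hyperbolic. A measure $m$ on $\mathbb T$ is \emph{$\beta$-conformal} when $m(\gamma B)=\int_B|\gamma'|^\beta\,dm$ for all $\gamma\in\Gamma$ and all Borel sets $B$. This is conformality with exponent $\beta$ in the sense of \cite{Th1}, for the transformation groupoid and the cocycle $-\log|\gamma'(z)|$. The kernel of this cocycle has trivial isotropy, because $|\gamma'|\neq1$ at the fixed points of a hyperbolic element. By Theorem 1.3 in \cite{N}, composition with the conditional expectation onto $C(\mathbb T)$ identifies the bundle of conformal probability measures with the KMS bundle of $\sigma^\Gamma$.

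We need three results from Section 2 of \cite{Su}, where $\delta(\Gamma)$ denotes the critical exponent.
\begin{enumerate}
\item[1)] For $\beta\ge1/2$, the transform
$$
u(z)=\int_{\mathbb T}\Big(\frac{1-|z|^2}{|z-\zeta|^2}\Big)^\beta dm(\zeta)
$$
is a bijection from the $\beta$-conformal probability measures onto the positive $\beta(\beta-1)$-solutions on $\mathbb D/\Gamma$ with $u(0)=1$.
\item[2)] There is no $\beta$-conformal probability measure when $0\le\beta<\delta(\Gamma)$.
\item[3)] $\lambda_0(\mathbb D/\Gamma)$ is $\delta(\Gamma)(\delta(\Gamma)-1)$ when $\delta(\Gamma)\ge1/2$, and $-1/4$ otherwise.
\end{enumerate}
The conclusion in 2) also holds for $\beta<0$. Indeed, $\int|(\gamma^n)'|^\beta dm=1$ for all $n\in\mathbb Z$, and by Fatou's lemma this would force $m$ to be concentrated at each of the two fixed points of $\gamma$.

\begin{proof}[Proof of Theorem \ref{fuchs}]
After passing to a subgroup of finite index we may assume that $\Gamma_0$ is torsion-free. Set $a=\delta(\delta-1)\in(-1/4,0]$, and reparametrize $S$ by the homeomorphism $\beta\mapsto\beta(\beta-1)$ from $[\delta,\infty)$ onto $[a,\infty)$. Theorem \ref{real} and Lemma \ref{surf} give a covering $N=\mathbb D/\Gamma$ of $\mathbb D/\Gamma_0$, with $o$ the image of $0$, such that $S(N,o)\cong S$ and $\lambda_0(N)=a$.

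Every point of $N$ is within bounded distance of a closed geodesic, so the limit set of $\Gamma$ is $\mathbb T$. By 3), $\delta(\Gamma)=\delta$. By 1) and 2), the Poisson transform is an isomorphism from the bundle of conformal probability measures onto $S(N,o)$.
\end{proof}

\begin{remark}\label{sharp}
The conclusion of Theorem \ref{fuchs} fails for $\delta<1/2$. With $d_\gamma$ the hyperbolic distance from $0$ to $\gamma0$, we have $\int_{\mathbb T}|\gamma'|^{1/2}\le C(1+d_\gamma)e^{-d_\gamma/2}$. If $\delta(\Gamma)<1/2$ it follows that $\sum_\gamma|\gamma'(z)|^{1/2}<\infty$ for Lebesgue almost every $z$. For $\beta\ge1/2$ the orbit of such a point carries an extremal $\beta$-conformal measure, with mass proportional to $|\gamma'(z)|^\beta$ at $\gamma z$. So all these fibers have uncountably many extreme points.
\end{remark}

\begin{remark}
The surfaces $\mathbb D/\Gamma$ above have no cusps, and they have pants decompositions with bounded cuff lengths. For such surfaces Sarig has classified the ergodic invariant Radon measures of the horocycle flow in terms of the extremal positive eigenfunctions, \cite{Sa}. Theorem \ref{main} shows that the parameter space in this classification can be the set of fiberwise extreme points of any proper simplex bundle with range $[a,\infty)$, $-1/4<a\le 0$.
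\end{remark}

\subsection{KMS weights for the gauge action on regular graphs}

Let $G$ be a connected $d$-regular graph with adjacency matrix $A$. By Theorem 4.6 in \cite{Th1}, the map $\psi\mapsto(\psi(1_w))_w$ identifies the $\beta$-KMS weights for the gauge action on $C^*(G)$ with the positive $e^\beta$-eigenvectors of $A$. We give the weights the topology of pointwise convergence on the vertex projections $1_w$.

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $\lambda>-\pi^2/4$. A positive function $\xi$ on the vertices has a unique continuous extension with $u''=\lambda u$ on each edge, and this extension is positive. It satisfies the vertex condition exactly when $A\xi=d\cosh(\sqrt\lambda)\,\xi$. The relation $e^\beta=d\cosh\sqrt\lambda$ defines an increasing homeomorphism from $(-\pi^2/4,\infty)$ onto $\mathbb R$. Under this reparametrization $S(G,v)$ is the bundle of KMS weights with $\psi(1_v)=1$.

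Let $M$ be the complete graph on $d+1$ vertices. The midpoints of the edges outside a spanning tree form a cut system, and its free covering is the $d$-regular tree. This tree has the positive eigenvector $(d-1)^{-b/2}$, where $b$ is a Busemann function, with eigenvalue $2\sqrt{d-1}$. The number $a$ which corresponds to $\beta_0$ therefore satisfies $\lambda_*(M)<a\le0$. Apply Theorem \ref{real} with $o$ a vertex.
\end{proof}

\section{Examples}

In the examples $M$ is any closed hyperbolic surface and $-1/4<a\le0$. Each of them has counterparts for Fuchsian groups and for regular graphs.

\begin{example}
Let $X\subseteq[a,\infty)$ be closed, let $\mathcal K$ be a metrizable Choquet simplex with more than one point, and let $k_0\in\mathcal K$. Set
$$
S=\big(\{k_0\}\times[a,\infty)\big)\cup(\mathcal K\times X).
$$
On the resulting covering, the normalized positive $\lambda$-solutions form a copy of $\mathcal K$ for $\lambda\in X$, and there is exactly one for every other $\lambda\ge a$. Uniqueness can thus fail at a single eigenvalue, or precisely on a Cantor set. With $X=\emptyset$ we get coverings whose spectral gap is arbitrarily close to that of the hyperbolic plane, and which have only one normalized positive $\lambda$-solution for each $\lambda\ge a$.
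\end{example}

\begin{example}
The point $p$ controls the bounded harmonic functions, since the normalized positive ones form the face generated by the constant function. Let $\pi^{-1}(0)$ be the simplex of probability measures on a compact metric space $Z$, and let $p$ be any of them. Then the space of bounded harmonic functions is $L^\infty(Z,p)$. If instead $\pi^{-1}(0)$ is the Poulsen simplex and $p$ is an extreme point, all bounded harmonic functions are constant, while the minimal harmonic functions are dense in an infinite dimensional simplex.
\end{example}

\begin{example}
The non-empty compact subsets of the Hilbert cube form a Peano continuum in the Hausdorff metric. By the Hahn--Mazurkiewicz theorem there is a continuous map $\lambda\mapsto Z_\lambda$ from $[a,\infty)$ onto this space. The pairs $(m,\lambda)$, where $m$ is a probability measure on $Z_\lambda$, form a proper simplex bundle. There is therefore a single covering of $M$ on which every non-empty compact metrizable space occurs as the minimal Martin boundary of $\Delta-\lambda$ for some $\lambda$. Likewise there is a single $3$-regular graph for which every such space is the space of normalized extremal KMS weights of the gauge action at some temperature.
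\end{example}

\begin{thebibliography}{CLWY}

\bibitem[Ag]{Ag} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18 (2013), 1045--1087.

\bibitem[An]{An} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987), 495--536.

\bibitem[BK]{BK} I. Benjamini and G. Kozma, \emph{Nonamenable Liouville graphs}, arXiv:1010.3365.

\bibitem[BEH]{BEH} O. Bratteli, G. A. Elliott and R. H. Herman, \emph{On the possible temperatures of a dynamical system}, Comm. Math. Phys. 74 (1980), 281--295.

\bibitem[BEK]{BEK} O. Bratteli, G. A. Elliott and A. Kishimoto, \emph{The temperature state space of a $C^*$-dynamical system, II}, Ann. of Math. 123 (1986), 205--263.

\bibitem[Br]{Br} R. Brooks, \emph{The bottom of the spectrum of a Riemannian covering}, J. Reine Angew. Math. 357 (1985), 101--114.

\bibitem[CV]{CV} J. Christensen and S. Vaes, \emph{KMS spectra for group actions on compact spaces}, Comm. Math. Phys. 390 (2022), 1341--1367.

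\bibitem[CLWY]{CLWY} R. Coulon, M. Louvaris, D. T. Wise and G. Yehuda, \emph{On the growth spectrum of hyperbolic groups}, arXiv:2607.02147.

\bibitem[DG]{DG} M. Dussaule and I. Gekhtman, \emph{Stability phenomena for Martin boundaries of relatively hyperbolic groups}, arXiv:1909.01577.

\bibitem[ET]{ET} G. A. Elliott and K. Thomsen, \emph{The bundle of KMS state spaces for flows on a unital $C^*$-algebra}, arXiv:2109.06464.

\bibitem[I]{I} I. Ignatiouk-Robert, \emph{$t$-Martin boundary of reflected random walks on a half-space}, Electron. Commun. Probab. 15 (2010), 149--161.

\bibitem[LL]{LL} A. J. Lazar and J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. 126 (1971), 165--193.

\bibitem[LP]{LP} V. Ya. Lin and Y. Pinchover, \emph{Manifolds with group actions and elliptic operators}, Mem. Amer. Math. Soc. 112 (1994), no. 540.

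\bibitem[LWY]{LWY} M. Louvaris, D. T. Wise and G. Yehuda, \emph{Subgroups of a free group with every growth rate}, arXiv:2505.10650.

\bibitem[LS]{LS} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984), 299--323.

\bibitem[N]{N} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory 70 (2013), 513--530.

\bibitem[PW]{PW} M. A. Picardello and W. Woess, \emph{Martin boundaries of Cartesian products of Markov chains}, Nagoya Math. J. 128 (1992), 153--169.

\bibitem[Sa]{Sa} O. Sarig, \emph{The horocycle flow and the Laplacian on hyperbolic surfaces of infinite genus}, Geom. Funct. Anal. 19 (2010), 1757--1812.

\bibitem[Su]{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem[Th1]{Th1} K. Thomsen, \emph{KMS weights on groupoid and graph $C^*$-algebras}, J. Funct. Anal. 266 (2014), 2959--2988.

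\bibitem[Th2]{Th2} K. Thomsen, \emph{KMS states, conformal measures and ends in digraphs}, arXiv:1612.04716.

\bibitem[Ti]{Ti} \'A. Tim\'ar, \emph{Density of growth rates of subgroups of a free group -- an alternative proof}, arXiv:2601.12620.

\end{thebibliography}

\end{document}
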